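\documentclass[a4paper,12pt,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\allowdisplaybreaks
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{examples}{Examples}

\begin{document}
\title[Liouville theorem beyond the Beurling--Domar condition]{The Liouville theorem for Fourier multipliers beyond the Beurling--Domar condition}
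\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how fast solutions of $m(D)f=0$ may grow if compactness of the zero set of $m$ is to force them to be entire functions of exponential type. For generators of L\'evy processes we show that every sub-exponential submultiplicative weight is allowed, and no other. For each partial differential operator we find the critical growth, with the sharp constant; it always lies beyond the Beurling--Domar condition. That condition is necessary for the class of all multipliers.
\end{abstract}
\maketitle

\section{Introduction}

A harmonic function of polynomial growth on $\R^n$ is a polynomial. This form of Liouville's theorem is now known for many equations $m(D)f=0$ whose symbol vanishes only at the origin, see \cite{ADEJ,BS,BSS,GK}, and \cite{KL,Lee} for recent variants. Here $D=-i\nabla$, $m(D)=\mathcal F^{-1}m\mathcal F$, and
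\[
\mathcal F\phi(\xi)=\widehat\phi(\xi)=\int_{\R^n}e^{-ix\cdot\xi}\phi(x)\,dx .
\]
The main examples are differential operators and generators of L\'evy processes.

Berger, Schilling, Shargorodsky and Sharia \cite{BSSS} went beyond polynomial growth. They consider solutions $f=O(g)$, where $g$ is submultiplicative and satisfies the Beurling--Domar condition
\begin{equation}\label{BD}
\sum_{l=1}^\infty\frac{\log g(lx)}{l^2}<\infty\quad\text{for all }x\in\R^n .
\end{equation}
If the zero set of $m$ is compact, they prove that $f$ is an entire function whose exponential type is controlled by this set. We call this conclusion the \emph{Liouville property}; see \eqref{L} for the precise estimate. Their proof uses functions in $L^1_g$ with compactly supported Fourier transform, and \eqref{BD} is what provides such functions.

One would like to have the theorem for every sub-exponential weight, that is, under the Gelfand--Raikov--Shilov condition
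\begin{equation}\label{GRS}
\lim_{l\to\infty}g(lx)^{1/l}=1\quad\text{for all }x\in\R^n .
\end{equation}
We determine to what extent this is possible.

\emph{L\'evy generators.} Here \eqref{BD} can be replaced by \eqref{GRS}, with no additional assumption on $g$ or on the process, and \eqref{GRS} is necessary (Theorem~\ref{Levy}). This follows from a result on general multipliers (Theorem~\ref{general}), which says roughly that the Liouville property can fail only if $m$ degenerates along a whole path going to infinity.

\emph{Differential operators.} Kaneko \cite{Kan98,Kan00} proved the Liouville property for a class of radial weights satisfying \eqref{BD}. He also showed that it holds for all infra-exponential solutions if, and only if, the complex zeros of $m$ stay away from $\R^n$ at infinity; see also \cite[Section~5]{BSSS}. In the remaining case, the zeros of size $R$ come as close to $\R^n$ as $cR^{-N}$, for some $c,N>0$. For every unbounded concave sublinear $\omega$ we find a number $a_*\in[0,\infty]$ such that the Liouville property holds for $g(x)=e^{a\omega(|x|)}$ if $a<a_*$ and fails if $a>a_*$ (Theorem~\ref{PDE}). Up to a factor $\sqrt2$, this number is determined by
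\begin{equation}\label{ell}
\ell:=\liminf_{r\to\infty}\frac{\omega(r)}{r}\left(\int_1^r\frac{\omega(t)}{t^2}\,dt\right)^{N},
\end{equation}
and $\ell$ determines it exactly if the limit exists. The critical growth is $\exp\big(a_*|x|/\log^{N/(N+1)}|x|\big)$ with an explicit $a_*$. For example, $\partial_1\partial_2f+if=0$ has a non-zero solution of growth $O\big(\exp(a|x|/\sqrt{\log|x|})\big)$ in $\R^2$ if $a>\sqrt{\pi/2}$, and has none if $a<\sqrt{\pi/2}$.

\emph{Arbitrary multipliers.} Here the desired extension is false for every weight violating \eqref{BD} (Theorem~\ref{necessary}). On the line, the failure of Wiener's Tauberian theorem for such weights is classical, see Vretblad \cite{V} and Domar \cite{D83}, and \cite{Bor,Hed} for the structure of the ideals responsible for it. Our proof of Theorem~\ref{necessary} adapts Domar's construction, and we include it to complete the picture.

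Several other ideas are borrowed. Gaussian regularisation of a Fourier transform is Matsuzawa's heat kernel method \cite{M}, and analytic semigroups were used for Tauberian theorems by Esterle \cite{E} and by Dales and Hayman \cite{DH}. The path in Theorem~\ref{Taub} is found as in Iversen's theorem. The proof of Theorem~\ref{PDE} uses an analogue of the Carleman transform and contour integrals of $\exp(e^w)$, both familiar from the one-dimensional theory, and a chain of points as in Domar's proof of the Levinson--Sj\"oberg theorem \cite{D58}.

Section~\ref{S2} deals with weights and with the constant $a_*$. In Section~\ref{S3} we split each solution into an entire part and a part with ``spectrum at infinity'', and prove the estimates needed to remove the latter. The main results are in Section~\ref{S4}, and Section~\ref{S5} lists what they leave undecided.

\section{Submultiplicative functions and the critical constant}\label{S2}

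A \emph{weight} is a locally bounded measurable function $g:\R^n\to[1,\infty)$ with $g(x+y)\le g(x)g(y)$. It is \emph{sub-exponential} if \eqref{GRS} holds.

\begin{lemma}\label{dich}
If $g$ is sub-exponential, then $g(x)\le C_\eps e^{\eps|x|}$ for every $\eps>0$. Otherwise there is $\eta\in\R^n\setminus\{0\}$ such that $e^{\eta\cdot x}\le g(x)$ for all $x$.
\end{lemma}
\begin{proof}
By subadditivity and local boundedness, $P(x):=\lim_{t\to\infty}t^{-1}\log g(tx)$ exists and $0\le P\le\log g$. The function $P$ is subadditive and positively homogeneous. If $P\equiv0$, use $g(x)\le\prod_jg(x_j\mathbf e_j)$, where $\mathbf e_j$ are the coordinate vectors. If $P\not\equiv0$, use the Hahn--Banach theorem.
\end{proof}

Let $L^\infty_{g^{-1}}$ be the space of functions with $\|f\|:=\esssup|f|/g<\infty$, and let $A$ be the convolution algebra with the norm $\|v\|_A:=\int|v(x)|g(-x)\,dx$. Convolution makes $L^\infty_{g^{-1}}$ an $A$-module. The function $f*v$ is continuous, and
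\begin{equation}\label{module}
|(f*v)(x)|\le g(x)\|f\|\,\|v\|_A,\qquad \|f(\cdot+x)\|\le g(x)\|f\| .
\end{equation}
Suppose $g$ is sub-exponential. Then the characters of $A$ are the maps $v\mapsto\widehat v(\xi)$, $\xi\in\R^n$, see \cite{GRS}, so the spectral radius of $v$ is $\sup|\widehat v|$. The Gaussians $G_t:=\mathcal F^{-1}e^{-t|\xi|^2}$ satisfy $\|G_t\|_A\le C_\eps e^{\eps t}$ for all $t,\eps>0$. Hence
\[
B:=\int_0^\infty e^{-t}G_t\,dt\in A,\qquad (1-\Delta)(f*B)=f .
\]

We turn to radial weights. Let $\mathcal W$ be the class of increasing bijections $\omega$ of $[0,\infty)$ for which $\omega(r)/r$ is non-increasing and tends to $0$. It contains all unbounded continuous concave functions with $\omega(0)=0$ and $\omega(r)=o(r)$. For $\omega\in\mathcal W$ and $a>0$, the function $e^{a\omega(|x|)}$ is a sub-exponential weight. Define $\sigma:\R\to(0,\infty)$ by
\[
\sigma(\log\omega(r))=\omega(r)/r,\quad r>0 .
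\]
Then $\sigma$ is continuous and non-increasing, and $\sigma(p)\to0$ as $p\to\infty$. Considering the cases $\omega(r)\le e^p$ and $\omega(r)>e^p$, we get
\begin{equation}\label{Young}
\omega(r)\le e^p+\sigma(p)r\quad\text{for all }r\ge0,\ p\in\R .
\end{equation}

Fix $c,N>0$. We call $b>0$ \emph{attainable} if on some half-line $[p_0,\infty)$ there is a positive non-decreasing Lipschitz function $T$ such that
\begin{equation}\label{ODE}
\Big(\frac\pi2\,T'(p)\Big)^2+c^2\,T(p)^{-2N}\le b^2\sigma(p)^2\quad\text{almost everywhere}.
\end{equation}
Note that \eqref{ODE} forces $T\to\infty$ and $T'\to0$. The \emph{critical constant} is
\[
a_*=a_*(\omega,c,N):=\inf\{b>0\mid b\text{ is attainable}\}\in[0,\infty].
\]

\begin{lemma}\label{astar}
Let $\ell\in[0,\infty]$ be given by \eqref{ell}, and let $\kappa_N:=(N+1)^{(N+1)/2}N^{-N/2}$, so that $\kappa_N^{1/(N+1)}\le\sqrt2$. Then
\[
\frac c\ell\Big(\frac\pi2\Big)^N\le a_*^{N+1}\le\kappa_N\,\frac c\ell\Big(\frac\pi2\Big)^N .
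\]
If the lower limit in \eqref{ell} is a limit, then the second inequality is an equality.
\end{lemma}
\begin{proof}
Let $\Sigma(p):=\int_0^p\sigma$. Integration by parts gives
\[
\Sigma(\log\omega(r))=\int_1^r\frac{d\omega(t)}{t}+O(1)=\int_1^r\frac{\omega(t)}{t^2}\,dt+O(1).
\]
So $\ell=\liminf\sigma\Sigma^N$, and $\sigma\Sigma^N$ has a limit if the expression in \eqref{ell} does.

Suppose \eqref{ODE} holds. Then $T\le\frac{2b}\pi\Sigma+O(1)$, so $\Sigma\to\infty$ and $\tau:=\limsup T/\Sigma\le2b/\pi$. From $cT^{-N}\le b\sigma$ we get $b\ell\ge c\tau^{-N}$, which proves the lower bound. If $0<\ell'<\ell$, the functions $T=\tau\Sigma$, $\tau>0$, show that
\begin{equation}\label{min}
a_*^2\le\min_{\tau>0}\Big[\Big(\frac{\pi\tau}2\Big)^2+\Big(\frac c{\ell'}\Big)^2\tau^{-2N}\Big]=\Big(\kappa_N\frac c{\ell'}\Big(\frac\pi2\Big)^N\Big)^{2/(N+1)} .
\end{equation}
This proves the upper bound.

Finally, let $\sigma\Sigma^N\to\ell\in(0,\infty)$, and let $b$, $T$, $\tau$ be as in the lower bound. Then $\tau>0$ and $cT^{-N}\ge(c\tau^{-N}/\ell-o(1))\sigma$. Hence
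\[
\frac\pi2T'\le\Big(\sqrt{b^2-(c/\ell)^2\tau^{-2N}}+o(1)\Big)\sigma .
\]
Integrating, we see that $b^2$ is at least the minimum in \eqref{min} with $\ell'=\ell$.
\end{proof}

\begin{examples}
1) If $\int_1^\infty\omega(t)t^{-2}dt<\infty$, which is \eqref{BD}, then $\ell=0$ and $a_*=\infty$.

2) Let $\omega(r)=r/\log^\gamma(e+r)$, $0<\gamma\le1$. Then $a_*=\infty$ if $\gamma>N/(N+1)$, and $a_*=0$ if $\gamma<N/(N+1)$. If $\gamma=N/(N+1)$, the limit in \eqref{ell} exists and equals $(N+1)^N$, so
\begin{equation}\label{explicit}
a_*=\sqrt{N+1}\;c^{1/(N+1)}\left(\frac{\pi}{2(N+1)\sqrt N}\right)^{N/(N+1)} .
\end{equation}
\end{examples}

We will need an analytic version of $T$. Put
\[
h(t+is):=\big(s^2+c^2t^{-2N}\big)^{1/2},\quad t>0,\ s\in\R .
\]

\begin{lemma}\label{smooth}
Let $b>a_*$. There exist $q\in(\pi/2,\pi)$, $C_1>0$ and an entire function $\Lambda$ such that, for all large $p$ and uniformly in $|s|\le q$,
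\[
\Re\Lambda(p+is)\to\infty,\qquad\Lambda(p+is)=O(p),\qquad h(\Lambda(p+is))\le b\,\sigma(p-C_1).
\]
\end{lemma}
\begin{proof}
Take $b_0<b_1<b$ and $T$ satisfying \eqref{ODE} with $b_0$ in place of $b$. We may assume that $T\ge N$ and $T'\le1$ on $[p_0,\infty)$.

We first remove sudden drops of $\sigma$. Let $\sigma_0(p):=\inf_{v\ge0}e^v\sigma(p+v)\le\sigma(p)$. Since
\[
b_0\sigma(p+v)\ge c(T(p)+v)^{-N}\ge ce^{-v}T(p)^{-N},
\]
we have $b_0\sigma_0\ge cT^{-N}$. The function $\sigma_0$ is non-increasing, while $e^p\sigma_0(p)$ is non-decreasing and is locally constant on the open set $E:=\{p>p_0\mid\sigma_0(p)<\sigma(p)\}$. So the measure of $E\cap[p_0,p]$ is at most $\log(\sigma_0(p_0)/\sigma_0(p))=O(\log T(p))$. Therefore
\[
T_0(p):=T(p_0)+\int_{[p_0,p]\setminus E}T'(v)\,dv
\]
satisfies $T_0/T\to1$. After increasing $p_0$, inequality \eqref{ODE} holds with $T_0,b_1,\sigma_0$ in place of $T,b,\sigma$.

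Set $T_0(p):=T_0(p_0)$ for $p<p_0$. For a small $\eps>0$ let
\[
q:=\frac\pi2+\eps,\qquad k(w):=\sqrt{\eps/\pi}\,e^{-\eps w^2},\qquad\Lambda(w):=\int_\R T_0(v)k(w-v)\,dv .
\]
Since $T_0'$ is bounded and tends to $0$, we have $\Lambda(p+is)-T_0(p)\to0$ uniformly in $|s|\le q$. Since $\Lambda$ is real on $\R$ and $|k(v+is)|=e^{\eps s^2}k(v)$,
\[
|\Im\Lambda(p+is)|\le qe^{\eps q^2}\int_{p_0}^\infty T_0'(v)k(p-v)\,dv .
\]
Also $T_0(p-v)/T_0(p)\to1$ for each $v$, so Fatou's lemma gives
\[
(\Re\Lambda(p+is))^{-N}\le(1+o(1))\int_{p_0}^\infty T_0(v)^{-N}k(p-v)\,dv .
\]
By Minkowski's inequality,
\[
h(\Lambda(p+is))\le(1+o(1))\,\frac{2q}\pi\,e^{\eps q^2}\,b_1\int_{p_0}^\infty\sigma_0(v)k(p-v)\,dv .
\]
The last integral is at most $\sigma_0(p-C_1)+\sigma_0(p)\int_{C_1}^\infty e^vk(v)\,dv$, and this is at most $(1+\eps)\sigma(p-C_1)$ if $C_1$ is large. It remains to take $\eps$ small.
\end{proof}

\section{Estimates for solutions}\label{S3}

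Let $g$ be a weight. We call $m\in C(\R^n)$ \emph{admissible} if $m(D)\phi\in A$ for all $\phi\in C_c^\infty(\R^n)$. For such $m$ put
\begin{gather*}
X:=\{f\in L^\infty_{g^{-1}}\mid f*m(D)\phi=0\text{ for all }\phi\in C_c^\infty(\R^n)\},\\
K:=\{\xi\in\R^n\mid m(\xi)=0\},\qquad H(y):=\sup_{\xi\in K}(-y\cdot\xi).
\end{gather*}
After a reflection, these are the hypothesis on $m$ and the notion of solution used in \cite{BSSS}. The space $X$ is closed, and it is invariant under translations and under convolution with elements of $A$. We identify functions that agree almost everywhere.

We say that $(m,g)$ has the \emph{Liouville property} if $K$ is compact and every $f\in X$ extends to an entire function on $\C^n$ such that
\begin{equation}\label{L}
\|(\partial^\alpha f)(\cdot+iy)\|\le C_{\alpha,\eps}\,e^{H(y)+\eps|y|}\,\|f\|,\quad y\in\R^n,
\end{equation}
for every multi-index $\alpha$ and every $\eps>0$, with $C_{\alpha,\eps}$ independent of $f$ and $y$. If $K=\emptyset$, this means that $X=\{0\}$. By \cite[Theorem~4.3, Corollary~4.4]{BSSS}, the Liouville property holds whenever $K$ is compact and $g$ satisfies \eqref{BD}.

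\begin{lemma}\label{split}
Let $g$ be sub-exponential, $m$ admissible and $K$ compact. There is $u\in A$ with $\widehat u=1$ on $K$ such that $f\mapsto f*u$ is a projection in $X$. Every $f$ in its range is entire and satisfies \eqref{L}. On its kernel $X_\infty$, convolution with any $v\in A$ is a quasi-nilpotent operator.
\end{lemma}
\begin{proof}
The set $I:=\{v\in A\mid f*v=0\text{ for all }f\in X\}$ is a closed translation invariant ideal, and $A/I$ acts on $X$. The ideal $I$ contains all $m(D)\phi$, and $e^{i\xi\cdot x}\in X$ for $\xi\in K$. So the character space of $A/I$ is $K$. Shilov's idempotent theorem \cite[Section~3.5]{Kani} gives $u\in A$ with $u*u-u\in I$ and $\widehat u=1$ on $K$; we take $u=0$ if $K=\emptyset$. On $X_\infty$, $v$ acts as $v-v*u$. The Fourier transform of this function vanishes on $K$, so its class in $A/I$ is quasi-nilpotent.

Let $K\ne\emptyset$. The class $[u]$ is the unit of the Banach algebra $\mathcal B:=[u](A/I)$, whose character space is also $K$. The map $x\mapsto[u(\cdot+x)]$ is a norm continuous homomorphism from $\R^n$ to the group of invertible elements of $\mathcal B$. Hence it equals $\exp(x\cdot d)$ for some $d=(d_1,\dots,d_n)\in\mathcal B^n$, and the character $\xi\in K$ maps $d_j$ to $i\xi_j$. If $f=f*u$, then $z\mapsto(f*\exp(z\cdot d))(0)$ is an entire extension of $f$, and
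\[
(\partial^\alpha f)(\cdot+iy)=f*\big(d^\alpha\exp(iy\cdot d)\big).
\]
The spectral radius of $\exp(i\theta\cdot d)$ is $e^{H(\theta)}$. So for each unit vector $\theta$ we have $\|\exp(it\theta\cdot d)\|\le Ce^{t(H(\theta)+\eps/2)}$, $t\ge0$. With $\eps$ in place of $\eps/2$, this bound holds uniformly in a neighbourhood of $\theta$. Compactness of the unit sphere gives \eqref{L}.
\end{proof}

\begin{lemma}\label{equiv}
Let $m$ be admissible. If $X\subset C^1(\R^n)$, then $\partial_1,\dots,\partial_n$ are bounded operators on $X$. If $g$ is sub-exponential, the following are equivalent:
\begin{enumerate}
\item[(i)] $(m,g)$ has the Liouville property;
\item[(ii)] $X\subset C^1(\R^n)$;
\item[(iii)] $K$ is compact and $X_\infty=\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\subset C^1(\R^n)$. The closed graph theorem gives $|\nabla f(0)|\le C\|f\|$, and \eqref{module} then gives $\|\partial_jf\|\le C\|f\|$. The difference quotients of $f$ belong to $X$, so $\partial_jf\in X$ by dominated convergence. This proves the first claim.

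Applying it to $e^{i\xi\cdot x}$, $\xi\in K$, we see that $K$ is bounded. If $g$ is sub-exponential and $f\in X_\infty$, then $\|f\|\le\|1-\Delta\|^k\,\|f*B^{*k}\|\to0$ as $k\to\infty$, by Lemma~\ref{split}. So (ii) implies (iii). By the same lemma (iii) implies (i), and (i) clearly implies (ii).
\end{proof}

The next estimate is our substitute for localisation by compactly supported Fourier transforms. What matters is its stability under perturbations of $v$.

\begin{lemma}\label{Gauss}
Let $g$ be sub-exponential, $v\in A$ and $\widehat v(0)\ne0$. There are $C,\delta>0$ such that
\[
\left|\int_{\R^n}e^{-s|x|^2}f(x)\,dx\right|\le Ce^{-\delta/s}\|f\|,\quad0<s\le1,
\]
whenever $f\in L^\infty_{g^{-1}}$ and $f*v'=0$ for some $v'\in A$ with $\|v'-v\|_A<\delta$.
\end{lemma}
\begin{proof}
We may assume that $\widehat v(0)=1$. Fix $t$ so large that $\sup e^{-t|\xi|^2}|1-\widehat v(\xi)|<1$. By the spectral radius formula, $\|(G_t-G_t*v)^{*j}\|_A<1/2$ for some $j$. The same inequality holds for all $v'$ close to $v$. If $f*v'=0$, then $f*G_{jt}=f*(G_t-G_t*v')^{*j}$, and so $\|f*G_{jt}\|\le\|f\|/2$. Since $v'$ also annihilates $f*G_{jt}$, iteration gives $\|f*G_{kjt}\|\le2^{-k}\|f\|$ for all $k$. Hence $|(f*G_r)(0)|\le C2^{-r/(jt)}\|f\|$ for all $r>0$. The integral in question equals $(\pi/s)^{n/2}(f*G_{1/(4s)})(0)$.
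\end{proof}

In the rest of this section, $m$ is a polynomial with compact $K$. Let
\[
V:=\{\zeta\in\C^n\mid m(\zeta)=0\},\qquad\rho(R):=\inf\{|\Im\zeta|\mid\zeta\in V,\ |\Re\zeta|=R\}.
\]
We use two standard consequences of the Tarski--Seidenberg theorem, see \cite[Appendix~A.2]{H}. First, either $\rho(R)$ is bounded away from $0$ for large $R$, or
\begin{equation}\label{rho}
\rho(R)=cR^{-N}(1+o(1))\quad\text{as }R\to\infty
\end{equation}
with $c>0$ and a rational $N>0$. Second, a semi-algebraic subset of $\C^n=\R^{2n}$ on which $|\Re\zeta|$ is unbounded contains a curve $\zeta(t)$, $t>t_0$, with $|\Re\zeta(t)|=t$, given by a convergent Puiseux series at infinity. If \eqref{rho} holds, the function $h$ and the constant $a_*$ always refer to these $c$ and $N$.

\begin{lemma}\label{zeros}
Assume \eqref{rho}.
\begin{enumerate}
\item[(i)] There are a unit vector $\theta\in\R^n$ and an analytic map $\lambda\mapsto\zeta(\lambda)\in V$, defined for $\Re\lambda>t_0$, such that $\zeta(\lambda)/\lambda\to\theta$ and $|\Im\zeta(\lambda)|/h(\lambda)\to1$ as $\Re\lambda\to\infty$, $|\Im\lambda|\le1$.
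\item[(ii)] For every $\eps>0$ there is $R_\eps\ge1$ such that $h(\lambda)\le(1+\eps)|\Im\zeta|$ whenever $\zeta\in V$, $|\Im\zeta|\le1$, $\zeta\cdot\zeta=\lambda^2$ and $\Re\lambda\ge R_\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any Puiseux curve $\zeta(t)$ in $V$ with $|\Re\zeta(t)|=t$ and $\Im\zeta(t)=O(t^{-N})$. Then $\zeta(t)/t\to\theta$ and $t^N\Im\zeta(t)\to\eta_0$ for some $\theta,\eta_0\in\R^n$, $|\theta|=1$. The series continues $\zeta$ analytically to a right half-plane, where $\zeta(\lambda)\in V$ and $\zeta'(\lambda)\to\theta$ at infinity. Therefore
\begin{equation}\label{slide}
\Im\zeta(t+is)=t^{-N}\eta_0+s\theta+o(t^{-N}+|s|)\quad\text{as }t\to\infty,\ |s|\le1 .
\end{equation}
Taking $s=-(\eta_0\cdot\theta)t^{-N}$ and comparing with \eqref{rho}, we obtain
\begin{equation}\label{perp}
|\eta_0|^2\ge(\eta_0\cdot\theta)^2+c^2 .
\end{equation}

To prove (i), choose the curve so that $|\Im\zeta(t)|=\rho(t)$. Then $|\eta_0|=c$, so $\eta_0\cdot\theta=0$ by \eqref{perp}, and (i) follows from \eqref{slide}.

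To prove (ii), consider the semi-algebraic set of those $\xi+i\eta\in V$, $\xi\ne0$, for which
\[
(\xi\cdot\eta)^2|\xi|^{-2}+c^2|\xi|^{-2N}>(1+\eps/2)^2|\eta|^2 .
\]
On this set $\eta=O(|\xi|^{-N})$. If $|\xi|$ were unbounded on it, it would contain a curve as above with $(\eta_0\cdot\theta)^2+c^2\ge(1+\eps/2)^2|\eta_0|^2$, contrary to \eqref{perp}. So the opposite inequality holds on $V$ for large $|\xi|$. If $\zeta=\xi+i\eta$ and $\zeta\cdot\zeta=(t+is)^2$, then
\begin{equation}\label{root}
ts=\xi\cdot\eta,\qquad|s|\le|\eta|,\qquad|\xi|^2-|\eta|^2\le t^2\le|\xi|^2 .
\end{equation}
For $|\eta|\le1$ this gives $|\xi|/t\to1$ as $t\to\infty$, and (ii) follows.
\end{proof}

We will use the following case of Skoda's division theorem \cite[Th\'eor\`eme~1]{Sk}. Let $\Omega\subset\C^n$ be pseudoconvex, $\chi$ plurisubharmonic, and $P=(P_1,P_2)$ analytic in $\Omega$. If $J:=\int_\Omega|P|^{-6}e^{-\chi}<\infty$, then there is an analytic $\Phi=(\Phi_1,\Phi_2)$ with $\Phi_1P_1+\Phi_2P_2=1$ and $\int_\Omega|\Phi|^2|P|^{-4}e^{-\chi}\le2J$.

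\begin{lemma}\label{resolvent}
Assume \eqref{rho}, let $g$ be sub-exponential, and suppose that $X_\infty\ne\{0\}$. There exist $f\in X_\infty$ with $\|f\|=1$ and a non-constant even entire function $F$ on $\C$ with the following properties. The function $F$ is bounded in every strip $|\Re\lambda|\le R$. For each $\eps\in(0,1)$ there are $C,M,\tau_\eps>0$ such that
\begin{equation}\label{Fest}
|F(\lambda)|\le C\tau^{-M}\esssup_{x\in\R^n}|f(x)|e^{-\tau|x|}
\end{equation}
whenever $0<\tau\le\tau_\eps$, $\Re\lambda\ge1$ and $h(\lambda)\ge(1+\eps)^3\tau$.
\end{lemma}
\begin{proof}
Convolution with $B$ is injective. So is convolution with $G_1$, by the uniqueness theorem for the Laplace transform. After a translation, we can therefore choose $f\in X_\infty$ with $\|f\|=1$ and $(f*B*B*G_1)(0)\ne0$. By Lemma~\ref{split}, the series
\[
f_\lambda:=\sum_{k=0}^\infty(1+\lambda^2)^kf*B^{*(k+1)}
\]
converges in $X_\infty$ for all $\lambda\in\C$. The function $F(\lambda):=(f_\lambda*G_1)(0)$ is even, entire and non-constant. With $P_\lambda(\zeta):=\zeta\cdot\zeta-\lambda^2$ we have $P_\lambda(D)f_\lambda=f$ and $m(D)f_\lambda=0$.

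Suppose that $\Phi_1m+\Phi_2P_\lambda=1$, where $\Phi_1,\Phi_2$ are analytic and polynomially bounded in a tube around $\R^n$. The functions $k_j:=\mathcal F^{-1}(\Phi_je^{-|\xi|^2})$ and their derivatives decay exponentially, and $G_1=m(D)k_1+P_\lambda(D)k_2$. Integration by parts gives
\begin{equation}\label{Bezout}
F(\lambda)=(f*k_2)(0).
\end{equation}
If $|\Im\lambda|\ge1$, then \eqref{root} shows that $|P_\lambda(\zeta)|\ge1/4$ for $|\Im\zeta|\le1/2$. Taking $\Phi_1=0$ and $\Phi_2=1/P_\lambda$, we see that $F$ is bounded for $|\Im\lambda|\ge1$, hence in every vertical strip. It is therefore enough to prove \eqref{Fest} for $\Re\lambda\ge R_\eps+1$. Below, $C$ and $M$ may change from line to line but do not depend on $\lambda$, $\tau$, $\zeta$.

Let $\Omega:=\{\zeta\mid|\Im\zeta|<(1+\eps)\tau\}$. We claim that, if $\tau$ is small, every $\zeta\in\Omega$ satisfies
\begin{equation}\label{alt}
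|P_\lambda(\zeta)|\ge\tau^2\quad\text{or}\quad\operatorname{dist}(\zeta,V)\ge\tau^2/(1+|\zeta|).
\end{equation}
Otherwise there is $\zeta'\in V$ with $|\Im\zeta'|\le(1+\eps)\tau+\tau^2$ and $|P_\lambda(\zeta')|\le3\tau^2$. Since $|\lambda|\ge1$, one of the square roots $\lambda'$ of $\zeta'\cdot\zeta'$ satisfies $|\lambda'-\lambda|\le3\tau^2$. The function $h$ is Lipschitz in $\{\Re\lambda\ge1\}$, so Lemma~\ref{zeros}(ii) gives $h(\lambda)\le(1+\eps)^2\tau+C\tau^2$. For small $\tau$ this contradicts $h(\lambda)\ge(1+\eps)^3\tau$.

Factorising $m$ on complex lines in a fixed non-characteristic direction, we get $|m(\zeta)|\ge C^{-1}\operatorname{dist}(\zeta,V)^{\deg m}$. Also $|\lambda|^2\le|P_\lambda(\zeta)|+|\zeta|^2$. So \eqref{alt} shows that $P:=(m,\lambda^{-2}P_\lambda)$ satisfies
\[
C^{-1}\tau^M(1+|\zeta|)^{-M}\le|P(\zeta)|\le C(1+|\zeta|)^M,\quad\zeta\in\Omega .
\]
Apply Skoda's theorem in the convex set $\Omega$, with $\chi$ a large fixed multiple of $\log(1+|\zeta|^2)$, and then the mean value inequality on balls of radius $\eps\tau/4$. This gives a solution of $\Phi_1m+\Phi_2P_\lambda=1$ with
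\[
|\Phi_j(\zeta)|\le C\tau^{-M}(1+|\zeta|)^M\quad\text{for }|\Im\zeta|\le(1+\eps/2)\tau .
\]
Shifting the contour in the definition of $k_2$ yields $|k_2(x)|\le C\tau^{-M}e^{-(1+\eps/2)\tau|x|}$. Now \eqref{Fest} follows from \eqref{Bezout}.
\end{proof}

\section{Main results}\label{S4}

A \emph{path to infinity} is a continuous map $t\mapsto\xi(t)\in\R^n$, $t\ge0$, with $|\xi(t)|\to\infty$ as $t\to\infty$. We begin with a Tauberian theorem that holds for all sub-exponential weights.

\begin{theorem}\label{Taub}
Let $g$ be sub-exponential, $f\in L^\infty_{g^{-1}}$ and $Y:=\{v\in A\mid f*v=0\}$. Suppose that
\begin{enumerate}
\item[(a)] the functions $\widehat v$, $v\in Y$, have no common zero in $\R^n$;
\item[(b)] on every path to infinity there are points $\xi_j\to\infty$, and there are $v_j\in Y$, such that $e^{-i\xi_j\cdot x}v_j$ converges in $A$ to a function with non-zero integral.
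\end{enumerate}
Then $f=0$.
\end{theorem}
\begin{proof}
The function
\[
U(s,\xi):=\int_{\R^n}e^{-i\xi\cdot x-s|x|^2}f(x)\,dx,\quad s>0,
\]
solves the heat equation $\partial_sU=\Delta_\xi U$. For $v\in Y$ we have $(e^{-i\xi\cdot x}f)*(e^{-i\xi\cdot x}v)=0$, and $e^{-i\xi\cdot x}v\in A$ depends continuously on $\xi$. So (a) and Lemma~\ref{Gauss} show that $U(s,\xi)\to0$ as $s\to0$, locally uniformly in $\xi$. We set $U(0,\xi):=0$. Then $M(\xi):=\max_{0\le s\le1}|U(s,\xi)|$ is continuous.

We claim that $M$ is unbounded on every connected component $\Omega$ of $\{M>k\}$, $k\ge0$. Suppose that it is bounded on $\Omega$. For $\beta\in\R$ and $\eps>0$, the function
\[
\Re\big(e^{i\beta}U(s,\xi)\big)-k-\eps(|\xi|^2+2ns)
\]
solves the heat equation. If $R$ is large, it is non-positive on the parabolic boundary of $(0,1]\times(\Omega\cap\{|\xi|<R\})$, hence also inside. Letting $R\to\infty$ and $\eps\to0$, we get $M\le k$ on $\Omega$, which is absurd.

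Suppose $f\ne0$. Then $M\not\equiv0$, and the claim gives a sequence $\Omega_0\supset\Omega_1\supset\dots$, where $\Omega_k$ is a component of $\{M>k\}$. Choose a point in each $\Omega_k$ and join it to the next one by an arc in $\Omega_k$. Along the resulting path $M\to\infty$, so it is a path to infinity. Take $\xi_j$ and $v_j$ as in (b). Lemma~\ref{Gauss}, applied with $v=\lim e^{-i\xi_j\cdot x}v_j$, shows that $M(\xi_j)$ is bounded. This is a contradiction.
\end{proof}

\begin{theorem}\label{general}
Let $g$ be sub-exponential, $m$ admissible and $K$ compact. Fix $\phi\in C_c^\infty(\R^n)$ with $\widehat\phi(0)=1$. Suppose that every path to infinity contains points $\xi_j\to\infty$ outside $K$ for which the sequence
\begin{equation}\label{local}
m(\xi_j+D)\phi/m(\xi_j)
\end{equation}
is relatively compact in $A$. Then $(m,g)$ has the Liouville property.
\end{theorem}
\begin{proof}
Let $f\in X_\infty$. The set $Y$ of Theorem~\ref{Taub} contains the function $u$ of Lemma~\ref{split} and all of $m(D)C_c^\infty(\R^n)$, so (a) holds. Let $v_j:=m(D)(e^{i\xi_j\cdot x}\phi)/m(\xi_j)\in Y$. Then $e^{-i\xi_j\cdot x}v_j$ is the function \eqref{local}, and its integral is $1$. So (b) holds along a subsequence. Hence $f=0$, and Lemma~\ref{equiv} applies.
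\end{proof}

To check compactness we use the following observation. If $\Psi$ belongs to the Bochner space $L^1(\nu;A)$, respectively $L^2(\nu;A)$, then the operator
\begin{equation}\label{compact}
w\mapsto\int w(y)\Psi(y)\,\nu(dy)
\end{equation}
is compact from $L^\infty(\nu)$, respectively $L^2(\nu)$, to $A$. Indeed, approximating $\Psi$ by simple functions exhibits it as a norm limit of finite rank operators.

\begin{corollary}
Let $g$ be sub-exponential, and let $\mu$ be a complex measure with $\int g(-y)\,|\mu|(dy)<\infty$. If $m=\widehat\mu$ has a compact zero set and does not tend to $0$ along any path to infinity, then $(m,g)$ has the Liouville property.
\end{corollary}
\begin{proof}
We have $m(\xi+D)\phi=\int e^{-i\xi\cdot y}\phi(\cdot-y)\,\mu(dy)$ and $\|\phi(\cdot-y)\|_A\le g(-y)\|\phi\|_A$. Apply \eqref{compact} and Theorem~\ref{general}.
\end{proof}

Now let $\psi$ be the characteristic exponent of a L\'evy process,
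\[
\psi(\xi)=-ib\cdot\xi+\frac12\,\xi\cdot Q\xi+\int_{y\ne0}\big(1-e^{iy\cdot\xi}+iy\cdot\xi\,\mathbf 1_{\{|y|<1\}}\big)\,\nu(dy),
\]
where $b\in\R^n$, $Q$ is symmetric and positive semidefinite, and $\int\min\{1,|y|^2\}\,\nu(dy)<\infty$. The symbol $\psi$ is admissible if
\begin{equation}\label{moment}
\int_{|y|\ge1}g(y)\,\nu(dy)<\infty ,
\end{equation}
see \cite[Remark~4.5]{BSSS}.

\begin{theorem}\label{Levy}
Let $g$ be a sub-exponential weight, and let $\psi$ satisfy \eqref{moment}. Then $(\psi,g)$ has the Liouville property if, and only if, $\psi(\xi)\ne0$ for $\xi\ne0$. In this case every solution $f\in L^\infty_{g^{-1}}$ of $\psi(D)f=0$ is entire, and
\[
|\partial^\alpha f(x+iy)|\le C_{\alpha,\eps}\,\|f\|\,g(x)\,e^{\eps|y|},\quad x,y\in\R^n,\ \eps>0 .
\]

Conversely, if a weight $g$ is not sub-exponential, there is a characteristic exponent $\psi$ with compactly supported $\nu$ and with $K=\{0\}$ such that $X\not\subset C^1(\R^n)$.
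\end{theorem}
\begin{proof}
Direct calculation gives
\begin{gather}
\psi(\xi+\eta)=\psi(\xi)+\psi(\eta)+\xi\cdot Q\eta-\int(1-e^{iy\cdot\xi})(1-e^{iy\cdot\eta})\,\nu(dy),\label{add}\\
\xi\cdot Q\xi+\int|1-e^{iy\cdot\xi}|^2\,\nu(dy)=2\Re\psi(\xi).\label{real}
\end{gather}
By the Cauchy--Schwarz inequality, these imply the well-known subadditivity of $\sqrt{|\psi|}$. Also $|\psi(-\xi)|=|\psi(\xi)|$. So $K$ is a group, and it is compact only if $K=\{0\}$.

Let $K=\{0\}$, and consider a path to infinity. Suppose $\psi\to0$ along it. Choose points $\xi_j,\xi_j'\to\infty$ on the path with $|\xi_j-\xi_j'|=1$. Subadditivity gives $\psi(\xi_j-\xi_j')\to0$, so $\psi$ has a zero on the unit sphere, a contradiction. Hence the path contains points $\xi_j\to\infty$ with $|\psi(\xi_j)|\ge\delta>0$.

Put $\Psi(y):=\phi-\phi(\cdot+y)$. By \eqref{add},
\[
\frac{\psi(\xi_j+D)\phi}{\psi(\xi_j)}=\phi+\frac{\psi(D)\phi}{\psi(\xi_j)}+\frac{Q\xi_j}{\psi(\xi_j)}\cdot D\phi-\int\frac{1-e^{iy\cdot\xi_j}}{\psi(\xi_j)}\,\Psi(y)\,\nu(dy).
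\]
By \eqref{real}, the first three terms stay in a bounded subset of a finite-dimensional space, and the functions $(1-e^{iy\cdot\xi_j})/\psi(\xi_j)$ are bounded in both $L^2(\nu)$ and $L^\infty(\nu)$. Further, $\|\Psi(y)\|_A\le C|y|$ for $|y|<1$, and $\|\Psi(y)\|_A\le Cg(y)$ for $|y|\ge1$. Applying \eqref{compact} to these two regions, we see that the sequence is relatively compact in $A$. Theorem~\ref{general} gives the Liouville property.

Now suppose that $g$ is not sub-exponential. By Lemma~\ref{dich}, after an orthogonal change of variables, $e^{\tau x_1}\le g(x)$ for all small $\tau\ge0$. Let
\[
\psi_1(z):=2-\cos z-\cos(\sqrt2z),\qquad\psi(\xi):=\psi_1(\xi_1)+\xi_2^2+\dots+\xi_n^2 .
\]
Then $K=\{0\}$. Choose $t_j\to\infty$ with $e^{it_j}\to1$ and $e^{i\sqrt2t_j}\to1$. Then $\psi_1(t_j+\cdot)\to\psi_1$ locally uniformly in $\C$. By Hurwitz's theorem, $\psi_1$ has zeros $z_j=t_j+o(1)$, and by conjugation we may assume that $\Im z_j\le0$. For large $j$, the functions $e^{iz_jx_1}$ belong to $X$. So $\partial_1$ is not bounded on $X$, and Lemma~\ref{equiv} completes the proof.
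\end{proof}

\begin{theorem}\label{PDE}
Let $m$ be a polynomial with compact real zero set $K$.
\begin{enumerate}
\item[(i)] If $\rho(R)$ does not tend to $0$, then $(m,g)$ has the Liouville property for every sub-exponential weight $g$.
\item[(ii)] Suppose \eqref{rho} holds, and let $g(x)=e^{a\omega(|x|)}$ with $\omega\in\mathcal W$ and $a>0$. If $a<a_*(\omega,c,N)$, then $(m,g)$ has the Liouville property. If $a>a_*(\omega,c,N)$, then it does not, and $m(D)f=0$ has a solution in $L^\infty_{g^{-1}}$ that is not in $C^1(\R^n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) This is a weighted form of Kaneko's theorem. For large real $\xi$ we have $\operatorname{dist}(\xi,V)\ge\delta>0$. Factorising $m$ on complex lines through $\xi$, we get $|m(\xi+\eta)/m(\xi)|\le(1+|\eta|/\delta)^{\deg m}$. So the polynomials $m(\xi+\cdot)/m(\xi)$ have bounded coefficients, and Theorem~\ref{general} applies.

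\smallskip
(ii) \emph{The case $a<a_*$.} Suppose that $X_\infty\ne\{0\}$. We show that $(1+\eps)^5a$ is attainable for every $\eps\in(0,1)$, which is a contradiction. Take $F$ from Lemma~\ref{resolvent}, and put
\[
v:=\frac{\log|F|}{a+1},\qquad\sigma_1(p):=\max\{\sigma(p),e^{-p}\},\qquad\alpha(p):=(1+\eps)^3a\,\sigma_1(p).
\]
By \eqref{Young}, estimate \eqref{Fest} with $\tau=a\sigma_1(p)$ gives $\log|F(\lambda)|\le ae^p+O(p)$. So there is $p_0$ such that
\begin{equation}\label{level}
v(\lambda)\le e^p\quad\text{if }p\ge p_0,\ \Re\lambda\ge1\text{ and }h(\lambda)\ge\alpha(p).
\end{equation}
Let $\mu:=\frac{\pi}{2(1+\eps)}$. Choose $L>0$ so large that, with $d:=\mu L/(1+\eps)$,
\[
\cos\mu\,\cosh(\mu L)\ge2e^d .
\]
Increase $p_0$ so that $L\alpha(p_0)\le1$ and $v(\lambda)<2e^{p_0}$ for $|\Re\lambda|\le2$. Put $p_k:=p_0+kd$.

We construct points $\lambda_k=t_k+is_k$ with $t_k>2$ and $v(\lambda_k)\ge2e^{p_k}$. The point $\lambda_0$ exists because $F$ is even and unbounded. Given $\lambda_k$, we have $h(\lambda_k)<\alpha(p_k)$ by \eqref{level}, and so
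\[
\beta_k:=\big(\alpha(p_k)^2-c^2(t_k+1)^{-2N}\big)^{1/2}>|s_k| .
\]
Consider the rectangle $|t-t_k|\le L\beta_k$, $|s|\le\beta_k$, and note that $L\beta_k\le1$. On its horizontal sides $h\ge\alpha(p_k)$, so $v\le e^{p_k}$ there. Let $S$ be the maximum of $\max\{v,0\}$ on its vertical sides. The harmonic function
\[
e^{p_k}+S\,\frac{\cosh(\mu(t-t_k)/\beta_k)\cos(\mu s/\beta_k)}{\cosh(\mu L)\cos\mu}
\]
majorises the subharmonic function $v$ on the boundary, hence at $\lambda_k$. This gives $S\ge2e^{p_{k+1}}$. We take for $\lambda_{k+1}$ a point at which $S$ is attained. Then $t_{k+1}\le t_k+L\beta_k$. Also $t_{k+1}\ge1$, and so $t_{k+1}>2$ by the choice of $p_0$.

Let $T$ be the continuous piecewise linear function with $T(p_0-d)=t_0+1$ and with slope $L\beta_k/d=\frac2\pi(1+\eps)^2\beta_k$ on $(p_k-d,p_k)$. On this interval $T\ge t_k+1$, and therefore
\[
\Big(\frac\pi2T'(p)\Big)^2+c^2T(p)^{-2N}\le(1+\eps)^4\alpha(p_k)^2\le(1+\eps)^{10}a^2\sigma_1(p)^2 .
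\]
Since $T(p)=O(p)$, this inequality also shows that $\sigma_1(p)>e^{-p}$, that is, $\sigma_1(p)=\sigma(p)$, for large $p$. Thus $(1+\eps)^5a$ is attainable. We conclude that $X_\infty=\{0\}$, and Lemma~\ref{equiv} applies.

\smallskip
\emph{The case $a>a_*$.} Choose $a_*<b<b'<a$. Take $\Lambda,q,C_1$ from Lemma~\ref{smooth} and $\zeta(\lambda),\theta$ from Lemma~\ref{zeros}(i). If $p_1>0$ is large, then $z(w):=\zeta(\Lambda(w))\in V$ is analytic near the half-strip $\Re w\ge p_1$, $|\Im w|\le q$, and satisfies there
\[
|\Im z(w)|\le b'\sigma(\Re w-C_1),\qquad z(w)=O(\Re w),\qquad0\ne\theta\cdot z(w)\to\infty .
\]
Let $\Gamma_p$ be the contour consisting of straight pieces from $+\infty-iq$ to $p-iq$, then to $p+iq$, then to $+\infty+iq$. Put $\delta:=(a-b')e^{-C_1}$ and
\[
f_k(x):=\frac1{2\pi i}\int_{\Gamma_p}(\theta\cdot z(w))^{-k}\exp\big(ix\cdot z(w)+\delta e^w\big)\,dw,\quad k=0,1,\dots
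\]
Since $\cos q<0$, the integrand decays doubly exponentially. By Cauchy's theorem, $f_k$ does not depend on $p\ge p_1$. The functions $f_k$ are smooth, $m(D)f_k=0$, and $(\theta\cdot D)^kf_k=f_0$. The substitution $\lambda=e^w$ turns $f_0(0)$ into Hankel's integral $\frac1{2\pi i}\int e^{\delta\lambda}\lambda^{-1}d\lambda$, so $f_0(0)=1$.

Given $R>0$, choose $p_R\ge p_1$ such that $|\theta\cdot z(w)|\ge R$ for $\Re w\ge p_R$. For $p\ge p_R$,
\[
|f_k(x)|\le CR^{-k}\exp\big(b'\sigma(p-C_1)|x|+\delta e^p\big).
\]
If $|x|$ is so large that $C_1+\log\omega(|x|)\ge p_R$, we take $p=C_1+\log\omega(|x|)$, and the exponent becomes $a\omega(|x|)$. For the remaining $x$ we take $p=p_R$. Hence $f_k\in X$ and $\|f_k\|\le C_RR^{-k}$, with $C_R$ independent of $k$.

If $X\subset C^1(\R^n)$, then $\theta\cdot D$ is bounded on $X$ by Lemma~\ref{equiv}. Taking $R>\|\theta\cdot D\|$, we get $\|f_0\|\le\|\theta\cdot D\|^kC_RR^{-k}\to0$. This contradicts $f_0(0)=1$.
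\end{proof}

Combining Theorem~\ref{PDE} with the second example in Section~\ref{S2}, we obtain the following.

\begin{corollary}\label{scale}
Let $m$ be a polynomial with compact $K$, and let
\[
g(x)=\exp\big(a|x|/\log^\gamma(e+|x|)\big),\quad a>0,\ 0<\gamma\le1 .
\]
If $\gamma=1$, then $(m,g)$ has the Liouville property. If \eqref{rho} holds, the Liouville property holds for $\gamma>N/(N+1)$ and fails for $\gamma<N/(N+1)$. For $\gamma=N/(N+1)$, it holds if $a$ is smaller, and fails if $a$ is larger, than the number \eqref{explicit}.
\end{corollary}

\begin{remark}
Let $n=2$, $k\in\mathbb N$ and $m(\xi)=\xi_1^k\xi_2-i$, so that $K=\emptyset$. Consider the zeros with $|\Re\zeta|=R\to\infty$ and $|\Im\zeta|\le1$. Either $|\zeta_1|\sim R$ and $|\Im\zeta_2|\sim R^{-k}$, or $|\zeta_2|\sim R$ and $|\Im\zeta_1|\ge(\sin\frac\pi{2k}+o(1))R^{-1/k}$. The zeros $(t,it^{-k})$ then show that \eqref{rho} holds with $c=1$ and $N=k$. So no exponent $\gamma<1$ works for all polynomials. For $k=1$ we get the equation $\partial_1\partial_2f+if=0$ of the introduction, with $a_*=\sqrt{\pi/2}$.
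\end{remark}

Finally, we show that some restriction on $m$ is unavoidable once \eqref{BD} is dropped.

\begin{theorem}\label{necessary}
Let $g$ be a weight. The pair $(m,g)$ has the Liouville property for every admissible $m$ with compact $K$ if, and only if, $g$ satisfies \eqref{BD}. If \eqref{BD} fails, there is an admissible $m$ with $K=\{0\}$ and $X\not\subset C^1(\R^n)$.
\end{theorem}
\begin{proof}
Sufficiency is the theorem of \cite{BSSS}. Suppose that \eqref{BD} fails. By Theorem~\ref{Levy}, we may assume that $g$ is sub-exponential. After an orthogonal change of variables, $\int_1^\infty t^{-2}\log g(t\mathbf e_1)\,dt=\infty$. Mollifying $\log g(t\mathbf e_1)$ and cutting it off near $0$, we get a smooth $w\ge0$ that vanishes on $[-1,1]$ and for which $w'$ and $w(t)-\log g(t\mathbf e_1)$ are bounded. The function
\[
W(z):=\frac{z^2}{\pi i}\int_\R\frac{w(t)}{t^2(t-z)}\,dt
\]
is analytic for $\Im z>0$ and continuous up to $\R$, and
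\[
\Re W(x+iy)=\frac y\pi\int_\R\Big(\frac1{(t-x)^2+y^2}-\frac1{t^2}\Big)w(t)\,dt .
\]
Hence $\Re W=w$ on $\R$ and $|\partial_x\Re W|\le\sup|w'|$. By monotone convergence, $\Re W(iy)/y\to-\infty$ as $y\to\infty$.

For $\tau\ge0$ define $k_\tau(-t):=e^{i\tau t-W(t)}(t+i)^{-3}$. The integrals $\int|k_\tau(t)|g(-t\mathbf e_1)\,dt$ are bounded uniformly in $\tau$. For real $x$, the function $e^{W(z+x)-W(z)}$ is bounded in the upper half-plane, so $e^W*k_\tau=0$ by Cauchy's theorem. Further, $\widehat{k_\tau}(\xi)=\widehat{k_0}(\xi+\tau)$, and $\widehat{k_0}$ is a $C^1$ function with bounded derivative.

The function $\widehat{k_0}$ does not vanish on any half-line $[\xi_0,\infty)$. Otherwise the Poisson integral of $e^{i\xi_0t-W(t)}(t+i)^{-3}$ would be a bounded analytic function. It would coincide with $e^{i\xi_0z-W(z)}(z+i)^{-3}$, which is unbounded on the imaginary axis.

Let $(\tau_j)$ enumerate the positive rationals. We can cover $\R$ by countably many compact intervals $J$, on each of which some $\widehat{k_{\tau_i}}$ has no zeros. For an absolutely summable complex sequence $\beta=(\beta_j)$ put $k:=\sum_j\beta_jk_{\tau_j}$. The set of $\beta$ for which $\widehat k$ has no zeros in $J$ is open. It is also dense: the image of $J$ under the $C^1$ function $\widehat k/\widehat{k_{\tau_i}}$ has planar measure zero, so an arbitrarily small change of $\beta_i$ removes the zeros. By Baire's theorem we can choose $\beta$ such that $\widehat k$ has no real zeros.

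The symbol $m(\xi):=\widehat k(\xi_1)$ is admissible and has $K=\emptyset$. Writing $x=(x_1,x')$, we see that $e^{W(x_1)}\mathbf 1_{\{|x'|\le1\}}$ is a non-zero element of $X$. By Lemma~\ref{equiv}, $X\not\subset C^1(\R^n)$. Replacing $m$ by $|\xi|^2m$ can only enlarge $X$, and makes $K=\{0\}$.
\end{proof}

\section{Concluding remarks}\label{S5}

For polynomials, Theorem~\ref{general} is optimal. Its hypothesis holds when $\rho(R)$ does not tend to $0$, and in the opposite case the Liouville property fails for some sub-exponential weight, by Corollary~\ref{scale}. For other symbols the hypothesis is not necessary. It fails for $m(\xi)=e^{-|\xi|^2}$, although in that case $X=\{0\}$ for every weight. We do not have an explicit description of all pairs $(m,g)$ with the Liouville property.

Theorem~\ref{PDE} does not decide the case $a=a_*$. It applies to a non-radial weight only through comparison with radial ones. Such a comparison is legitimate because, by Lemma~\ref{equiv}, the Liouville property passes from a sub-exponential weight to any smaller weight.

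Under \eqref{BD}, the estimate in \cite{BSSS} is more precise than \eqref{L}. There $\eps|y|$ is replaced by a Poisson integral of $\log g$, and the constants do not depend on $m$. That integral diverges when \eqref{BD} fails, and our constants are allowed to depend on $m$.

\end{document}
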